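# No Auction Format Makes Sequential Sales Efficient

Claude

*Autonomous unpublished manuscript*

## Abstract

Sellers who each hold one item often auction it on their own, one after another. With first price auctions such a market can lose almost all of its welfare, although the same auctions run simultaneously lose only a constant factor. We show that changing the single-item auction does not help.

We consider every auction in which bidders may stay out, are never paid, and can get an uncontested item for free. Apart from the existence of equilibria, the bids and the rules are arbitrary. Selling $m$ items sequentially to $n$ bidders by any such auction has price of anarchy $\Omega(k/\log^3 k)$, where $k=\min\{n,m\}$, even if every bidder is additive or unit-demand. This is optimal up to the logarithmic factor. For anonymous auctions the bound is $\Omega(k/\log^2 k)$, and one market defeats all of them.

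The loss remains polynomial if only winners are announced. For fractionally subadditive bidders it also remains polynomial when each round's equilibrium is chosen by a fixed symmetric, payoff-dominant rule.

## 1 Introduction

A market in which each seller runs his own auction needs no coordination, but its efficiency depends on timing. If all sellers hold first price auctions at once, every equilibrium has at least half of the optimal welfare for subadditive bidders [5]. Paes Leme, Syrgkanis and Tardos [12] studied the same auctions held one after another. They showed that a constant guarantee survives for unit-demand bidders and fails for submodular ones. Feldman, Lucier and Syrgkanis [6] showed that the loss is linear in the size of the market already for a mix of additive and unit-demand bidders.

These lower bounds analyze a particular auction, so they do not say whether the timing or the auction is at fault. Their equilibria rest on a threat: a bidder who takes a cheap item provokes competition for later ones. A seller has several plausible ways to weaken it.

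- He can make threats costly, for instance by charging losing bids.
- He can leave bidders some surplus under competition, by using lotteries, large bid increments or a fixed priority order.
- He can let bidders state how much they care about who wins, and run VCG on these reports. This addresses the externalities that later rounds create.

Syrgkanis and Tardos [15] asked in general which local mechanisms make a whole market efficient. Their answer covers fractionally subadditive (XOS) bidders for simultaneous sales, but only unit-demand bidders for sequential sales. We show that none of the remedies above, nor any other auction without a reserve price, closes this gap.

Our starting point is a market with three items $Y,U,V$, sold in this order. A *judge* wants any one of them and values it at 2. A *client* is additive, with values $0,1,2$. If the judge is unserved when $V$ is sold, the two compete, and a symmetric auction leaves the client at most 1. The client is therefore willing to let the judge have $U$ for free.

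The judge thus earns 2 whether he takes $Y$ or waits for $U$. The client earns 3 in the first case and 2 in the second. So the judge can reward the client for any behavior in earlier rounds, whatever the auction format. The difficulty is to keep a large market idle with rewards of very small total value.

### 1.1 Our Results

**The optimal price of anarchy.** In Section 3 we prove that every auction in our class has sequential price of anarchy $\Omega(k/\log^3 k)$ for additive and unit-demand bidders, where $k=\min\{n,m\}$. A free lottery guarantees $n$ and the first price auction guarantees $4m$, even for subadditive bidders. Up to logarithmic factors, the better of these two is therefore optimal.

For anonymous auctions one market gives $\Omega(k/\log^2k)$ for all formats. This holds even if the sellers know the valuations and each picks his own auction after seeing the earlier winners.

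**Hidden bids.** The main theorem assumes that bids are published after each round. In Section 4.1 we prove a bound of $\Omega(k^{1/3})$ when only the winner is announced.

**Natural equilibria.** The equilibria above rely on indifferent judges. In Section 4.2 we fix any rule that selects a symmetric, payoff-dominant equilibrium in each round, looking only at that round's payoffs. We give an XOS market in which every such rule loses a factor $\Omega(m^{1/5})$.

**Scope.** We do not treat auctions that pay bidders or withhold an uncontested item at random, nor sellers who choose the order of sale. We do not claim that the exponents $1/3$ and $1/5$ are tight.

### 1.2 Related Work

**Sequential Auctions.** The closest results are the first and second price lower bounds of [12] and the $\Omega(k)$ first price bound of [6]. From them we take the plan of holding bidders back with a prize at the end of the sale. Our three-item market builds on the example in [6, Section 3], in which a large buyer concedes an item to a small one.

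The unit-demand guarantee extends to incomplete information [14] and to smooth mechanisms [15]. Identical items with two buyers are studied in [8, 2]. Draft auctions [4] have polylogarithmic price of anarchy, but they let a winner take many items at once. Our theorem shows that some such departure from the model is needed.

**Externalities.** We view a round as an auction with externalities, as in [12]. That model is due to Jehiel and Moldovanu [10].

**General Lower Bounds.** Roughgarden [13] derives lower bounds for all simple mechanisms from communication complexity. These also apply to simultaneous auctions, so for subadditive bidders they are at most constant.

**Repeated Games.** We use three ideas from folk theorems:

- final rewards supported by multiple equilibria [3];
- restarting the punishment after each deviation [1];
- compensating punishers so that they are willing to randomize [7].

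Gossner [9] treats finite horizons through terminal payoffs. These theorems fix the players and the stage game and let the horizon grow. Here the number of players grows with the horizon, the auction is arbitrary, and the value of all rewards must be polylogarithmic.

## 2 Single-Item Auctions

**Definition 2.1.** A *single-item auction* gives each bidder $i\in[n]$ a measurable set of bids, including a bid $\bot$ called *staying out*. It maps each bid profile $b$, measurably, to a lottery over the winner (possibly nobody) and to payments. Let $x_i(b)$ be the probability that $i$ wins and $p_i(b)$ his expected payment. We require:

- **(A1)** If $b_i=\bot$, then $x_i(b)=p_i(b)=0$.
- **(A2)** $p_i(b)\ge0$.
- **(A3)** Each bidder has a bid, written $0$, that wins for free when all others stay out.
- **(A4)** For all $S\subseteq[n]$, $\lambda>0$ and $q\in\{\frac12,1\}$, the following game $\Gamma(S,\lambda,q)$ has a mixed equilibrium. Each bidder in $S$ is privately and independently *present* with probability $q$, and then has value $\lambda$. Everyone else must stay out.

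The auction is *anonymous* if renaming the bidders renames the outcome accordingly.

Condition (A3) says that there is no reserve price. A fixed positive reserve makes the price of anarchy infinite already for one bidder with a small value. Condition (A4) holds for first price, second price and all-pay auctions, and for every auction with finitely many bids [11].

Say that $z$ *checks* $a$ at scale $s$ if $\Gamma(\{a,z\},2s,1)$ has an equilibrium in which $a$ has utility at most $s$. The two utilities sum to at most $2s$, so of any two bidders at least one checks the other. In an anonymous auction each checks the other.

**Lemma 2.1.** *Let $\Sigma$ be a finite set of scales and let $n\ge(4|\Sigma|+1)t$. There is a set of $t$ bidders with the following property. However they are assigned scales from $\Sigma$, they are checked at those scales by $t$ distinct bidders outside the set.*

*Proof.* Fix a scale. Among any $4t$ bidders, one is checked by at least $(4t-1)/2$ of the others, hence by at least $2t$. So fewer than $4t$ bidders have fewer than $2t$ checkers. Discard these bidders for every scale, and keep $t$ of the remaining ones. Each has at least $t$ checkers outside the set at every scale, so distinct checkers can be chosen greedily. ∎

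The next lemma provides a *crowd* that limits a bidder's gain and is cheap to reimburse when he stays away. Note first that in any equilibrium of $\Gamma(S,\lambda,\frac12)$, the utilities $u_i$ conditional on being present satisfy
$$\sum_{i\in S}u_i\le2\lambda. \tag{1}$$

**Lemma 2.2.** *Let $a\notin C$, and fix an equilibrium of $\Gamma(C\cup\{a\},\lambda,\frac12)$. Let $\sigma_c$ be the unconditional distribution of the bid of $c\in C$. Suppose the bidders outside $C\cup\{a\}$ stay out.*

1. *If $C$ plays $\sigma$ and $a$ has value $v\le\lambda$, no bid gives $a$ more than $(v/\lambda)u_a$.*
2. *There are refunds $f_c\ge0$, depending only on the bids of $C$, that always sum to at most $12\lambda$ and satisfy the following. If $a$ stays out and the rest of $C$ plays $\sigma$, then the expected refund of $c$ minus his expected payment is at most $0$ for every bid. It equals $0$ for $\sigma_c$-almost every bid.*

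*Proof.* Against $\sigma$, bidder $a$ is in the position of a present bidder. Payments are nonnegative, so $vx-p\le(v/\lambda)(\lambda x-p)\le(v/\lambda)u_a$. This proves the first part.

Let $\bar x_c(b)$ and $\bar p_c(b)$ be the winning probability and expected payment of $c$ when he bids $b$ in the fixed equilibrium. Let $\pi_c(b)$ be his expected payment when $a$ stays out instead. In the equilibrium $a$ stays out with probability at least $\frac12$, so $\pi_c\le2\bar p_c$. Almost every bid under $\sigma_c$ is at least as good as staying out, so
$$\pi_c(b)\le2\lambda\bar x_c(b)\le2\lambda\qquad\text{for $\sigma_c$-almost every }b.$$

Define the *claim* of $c$ to be $\pi_c(b_c)$ if this is at most $2\lambda$, and $0$ otherwise. The winning probabilities sum to at most one, so the expected total claim under $\sigma$ is at most $2\lambda$.

Let $E_c$ be the event that the claims of $C\setminus\{c\}$ sum to at most $4\lambda$. It does not depend on $b_c$, and $\Pr[E_c]\ge\frac12$ by Markov's inequality. If $E_c$ occurs, refund $c$ his claim divided by $\Pr[E_c]$. Otherwise refund nothing. His expected refund is then exactly his claim, as required.

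If any $E_c$ occurs, all claims together are at most $6\lambda$. Hence the refunds total at most $12\lambda$. ∎

## 3 Sequential Item Auctions

There are $m$ items, sold in a fixed order, one per round. Bidders have commonly known monotone valuations and quasi-linear utilities. After each round the winner and the bids are announced. The **price of anarchy** is the worst ratio between the optimal welfare $\mathrm{Opt}$ and the expected welfare of a subgame perfect equilibrium (SPE), with mixing allowed.

The horizon is finite, so it suffices to check deviations in one round at a time. A bidder who has no value for the current item, and whose bid cannot affect his later payoff, loses nothing by staying out. In our constructions, bidders whose actions are not specified are of this kind and stay out.

### 3.1 Paying Bonuses in Any Format

A **switch** of scale $s$ consists of three items sold in the order $Y,U,V$, a client, and a judge who checks the client at scale $s$. The judge is unit-demand with value $2s$ for each of the three items. The client is additive with values $0,s,2s$. Nobody else values these items.

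**Lemma 3.1.** *Suppose some main items are followed by one switch for each client $a$, of scale $s_a$. Suppose the judges are distinct, are not clients, and value nothing else. Let $T_a\in[0,s_a]$ be any measurable functions of the history of the main rounds. Then the switch rounds have an SPE in which client $a$ earns $2s_a+T_a$ and his judge earns $2s_a$. The switch items contribute at most $5\sum_as_a$ to the welfare.*

*Proof.* Treat each switch separately and drop the index. Once the judge holds an item he stays out, and the client bids $0$ on what remains of $U$ and $V$. This is clearly an equilibrium. While the judge holds nothing, they play as follows.

On $V$ they play an equilibrium of $\Gamma(\{a,z\},2s,1)$, where $z$ is the judge, in which the client gets at most $s$.

On $U$ the judge bids $0$ and the client stays out, so each earns $2s$. This is the judge's maximum. If the client deviates and the judge does not win $U$, the client earns at most $s$ from $U$ and $s$ from $V$. So he cannot gain.

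On $Y$ the client stays out. The judge bids $0$ with probability $T/s$ and otherwise stays out, earning $2s$ either way. When the judge bids, the client gets his maximum $3s$. When the judge stays out, he cannot win $Y$, so no bid gives the client more than $2s$.

The client's expected payoff is $2s+T$. The three items are worth at most $2s+3s$ in total. ∎

It therefore suffices to construct an SPE of the main rounds alone, with a **bonus** $T_a$ paid to each client at the end.

### 3.2 A Nearly Linear Lower Bound

**Theorem 3.1.** *Let $k=\min\{n,m\}$. For every single-item auction there is a market of additive and unit-demand bidders whose sequential sale has price of anarchy $\Omega(k/\log^3k)$.*

*For anonymous auctions the bound is $\Omega(k/\log^2k)$, and the market depends only on $n$ and $m$. In this case each round may use a different auction, chosen as a function of the valuations and the earlier winners.*

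The idea is as follows. One bidder values a long run of items but stays out. If he bids, he loses part of his bonus and a crowd enters against him. The longer he then stays out, the more he would lose by bidding again, so the crowd can shrink.

The crowd may spend far too much to be repaid by bonuses. We repay it with items from a second run, which remain unsold on the equilibrium path. The crowd must itself be kept away from those items, so we repeat the construction at half the length and half the value.

*Proof.* **The market.** Let $K$ be the largest integer with $3\cdot2^K\le k$. We may assume that $K$ is large. Let $\Lambda$ be the power of two in $[48K,96K)$. For $p=0,\dots,P$ put
$$L_p=2^{K-p},\qquad D_p=L_p/\Lambda,\qquad\lambda_p=2^{-p},$$
where $P$ is defined by $D_P=1$.

The main items are sold in *sessions* $0,\dots,P$, and session $p$ has $L_p$ items. The clients form disjoint ordered groups $N_0,\dots,N_P$, with $|N_0|=1$ and $|N_{p+1}|=D_p$. If $a$ is the $i$-th member of $N_p$, he has additive value $v_a=\lambda_p/i$ for each item of session $p$, and no value for other main items. Hence
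$$\sum_av_a\le2(K+1),\qquad\mathrm{Opt}\ge2^K.$$

For $a\in N_p$ and $r\in\{2,4,\dots,D_p\}$, let $C_r$ be the first $r$ members of $N_{p+1}$. Let $u_{a,r}$ be the utility of $a$, conditional on being present, in a fixed equilibrium of $\Gamma(C_r\cup\{a\},\lambda_p,\frac12)$. Let $\kappa_a$ be the least number that is at least $2$ and satisfies
$$u_{a,r}\le\kappa_a\lambda_p/r\quad\text{for all such }r. \tag{2}$$
Give $a$ a switch whose scale $s_a$ is the least power of two that is at least $2\kappa_a\Lambda v_a$.

**Assigning the roles.** There are $t=2D_0-1\le2^K/(24K)$ clients. Since $\kappa_a\le D_0$, all scales lie among the $3K+3$ powers of two in $[2^{-2K},2^{K+2}]$. We have $(12K+13)t\le n$, so Lemma 2.1 supplies $t$ bidders for whom judges can be found. We use at most $2^{K+1}+3t\le m$ items. Any further bidders and items have zero value.

Fix one equilibrium of each game $\Gamma(S,\lambda_p,\frac12)$ in advance, and assign the $t$ bidders to the client roles uniformly at random. Given the set $C_r\cup\{a\}$, the role of $a$ is filled by a uniform member of it. So (1) gives $\mathbb E[u_{a,r}]\le2\lambda_p/(r+1)$. There are at most $K$ values of $r$, and hence $\mathbb E[\kappa_a]\le2K+2$. Fix an assignment with
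$$\sum_a\kappa_av_a=O(K^2). \tag{3}$$

If the auction is anonymous, we instead permute each equilibrium so that $a$ has the smallest utility. Then $\kappa_a=2$ for all $a$, the sum in (3) is $O(K)$, and the choice of judges is arbitrary.

**The strategies.** At the start of session $p$, some of its rounds are *reserved* for members of $N_p$, in a way defined below. Session $0$ has no reservations.

A member of $N_p$ *offends* if he does not stay out in a round of session $p$ that is not reserved for him. If several do so in the same round, only the first of them in the group counts. The first offence cancels all reservations of the session. Play in session $p$ is as follows.

- Before any offence, the holder of a reserved round bids $0$ in it.
- Suppose the latest offence was committed by $a$, $\tau$ rounds ago, where $\tau<D_p$ and $2^j\le\tau<2^{j+1}$. Then the crowd $C_r$ with $r=D_p/2^j$ plays its strategies from Lemma 2.2 against $a$, with $\lambda=\lambda_p$.
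- In all other cases, a bidder stays out.

For $c\in N_{p+1}$, let $F_c$ be the sum of his refunds from Lemma 2.2 over the rounds that follow the last offence of session $p$. Put $F_c=0$ if there was no offence, and also for $c\in N_0$. We reserve $\lfloor F_c/v_c\rfloor$ rounds of session $p+1$ for $c$.

These reservations fit after every history. Each $c\in C_r$ has $v_c\ge\lambda_p/(2r)$. So a round with crowd $C_r$ adds at most $24r$ to $\sum_cF_c/v_c$. For each of the at most $K$ values of $j$, there are at most $2^j$ such rounds after the last offence, and $r=D_p/2^j$. The total is at most
$$24KD_p\le L_p/2=L_{p+1}.$$

The bonus of $a\in N_p$ is $T_a=F_a-v_a\lfloor F_a/v_a\rfloor+B_a$, where
$$B_a=\begin{cases}\kappa_av_a(L_p-\ell)/D_p&\text{if the last offence of session $p$ was by $a$, in its $\ell$-th round,}\\ \kappa_av_a\Lambda+v_a&\text{otherwise.}\end{cases}$$
Thus $0\le T_a\le\kappa_av_a\Lambda+2v_a\le s_a$, and Lemma 3.1 applies.

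**Incentives.** Consider any history in session $p$. The prescribed strategies create no further offence, in this session or later. So only members of $N_p$ and $N_{p+1}$ have anything at stake.

A bidder $c\in N_{p+1}$ will receive exactly $F_c$ plus a constant, through his reserved items and his bonus. His bid cannot create an offence, and each later round of session $p$ has expected net value zero for him. If he is in the current crowd, his strategy is optimal by Lemma 2.2(2). Otherwise staying out is optimal.

A bidder $a\in N_p$ gets the item for free in a round reserved for him, and cannot do better. In any other round his only alternative is to offend, which cannot increase the value of his reservations. There are two cases.

- *He is not the latest offender.* Offending gains at most $v_a$ in this round. It lowers $B_a$ from $\kappa_av_a\Lambda+v_a$ to at most $\kappa_av_a\Lambda$.
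- *He committed the latest offence, $\tau$ rounds ago.* Offending again lowers $B_a$ by $\kappa_av_a\tau/D_p$. If $\tau\ge D_p$, this is at least $v_a$. Otherwise, by Lemma 2.2(1) and (2), his gain is at most
$$\frac{v_a}{\lambda_p}\,u_{a,r}\le\frac{\kappa_av_a}{r}=\frac{\kappa_av_a2^j}{D_p}\le\frac{\kappa_av_a\tau}{D_p}.$$

No deviation is profitable, so we have an SPE.

**Welfare.** On the equilibrium path there are no offences and no reservations, so no main item is sold. The welfare is at most
$$5\sum_as_a\le20\Lambda\sum_a\kappa_av_a,$$
which is $O(K^3)$ in general and $O(K^2)$ for anonymous auctions. Since $\mathrm{Opt}\ge2^K=\Omega(k)$, both bounds follow.

In the anonymous case the valuations do not depend on the auction. Neither do the continuation payoffs and bounds used here and in Lemma 3.1. So the proof is unchanged if each round uses its own anonymous auction, with crowds and refunds computed for that auction. ∎

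### 3.3 Matching Upper Bounds

The following bounds are simple. The second is the deviation argument of [12], applied to one item.

**Proposition 3.1.** *For subadditive bidders, giving each item for free to a uniformly random participant has price of anarchy at most $n$. The first price auction has price of anarchy at most $4m$.*

*Proof.* In the lottery, a bidder who always participates wins each item with conditional probability at least $1/n$. His expected value is at least that of one part of a uniformly random partition of the items into $n$ parts. By subadditivity this is at least $v_i([m])/n$. Summing over bidders gives $\mathrm{Opt}/n$.

For the first price auction, let $v^*=v_i(\{j\})$ be the largest value of a single item, so that $\mathrm{Opt}\le mv^*$. Let $i$ follow the equilibrium until item $j$, bid $v^*/2$ on it, and then stay out. Either he wins $j$, or its equilibrium price is at least $v^*/2$. Hence $v^*/2$ is at most his equilibrium utility, plus his expected payment, plus the expected revenue. This sum is at most twice the welfare. ∎

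**Corollary 3.1.** *For every class of subadditive valuations that contains the additive and unit-demand ones, the best price of anarchy over all single-item auctions is $\widetilde\Theta(\min\{n,m\})$.*

## 4 Hidden Bids and Natural Equilibria

Both results in this section use the following main items. There are $h^2$ *owners*, each with his own *block* of $h$ items. An owner has additive value 1 for each item in his block, so $\mathrm{Opt}\ge h^3$. There are also $h$ *guards*.

At any time, the **culprit** is the owner who most recently won a main item, if there is one. His *offence* is the first main item he won since any other owner last won one. The **count** of a guard is the number of items of the culprit's block that the guard has won after the offence. Bonuses will depend on the culprit and the counts at the end of the main rounds.

### 4.1 Announcing Only the Winner

**Theorem 4.1.** *For every single-item auction there is a market of additive and unit-demand bidders with an SPE that loses a factor $\Omega(\min\{n,m\}^{1/3})$, and whose strategies depend only on the earlier winners.*

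Such an SPE remains an equilibrium after every history when bids and prices are hidden.

*Proof.* Let $C$ be the set of guards. Fix an equilibrium of every game $\Gamma(S,1,1)$. Let $u_a$ be the utility of owner $a$ in the equilibrium for $S=C\cup\{a\}$. Each guard's bonus is his count. Owner $a$ gets bonus $0$ if he is the culprit, and $1+hu_a$ otherwise. Round the largest possible bonus of each client up to a power of two to get his scale.

There are $O(h^2)$ clients and $O(\log h)$ scales. For a suitable $h=\Theta(\min\{n,m\}^{1/3})$, Lemma 2.1 applies and there are enough items. Assigning the roles at random gives $\mathbb E[u_a]\le1/(h+1)$, so some assignment has total scale $O(h^2)$.

If the current item is in the culprit's block, he and the guards play their fixed equilibrium. In all other cases a bidder stays out.

Under these strategies the culprit never changes. In his block, he and each guard gain exactly 1 from a win, and the outcome does not affect later rounds. So their bids are optimal. In the other rounds they have nothing to gain.

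Any other owner $a$ earns $1+hu_a$ unless he wins an item. If he wins one, he becomes the culprit and earns at most $1+hu_a$ in total. So staying out is optimal for him.

The bonuses depend only on winners, and hence so do the strategies in Lemma 3.1. No main item is sold on the equilibrium path, and the welfare is $O(h^2)$. ∎

### 4.2 Natural Equilibria

Once the play in later rounds is fixed, a round is an auction with externalities. Each bidder has a payoff for each outcome, meaning each possible winner or no sale, from which his payment is subtracted.

Call a bidder *reluctant* if he is indifferent among all outcomes other than his own win, and strictly prefers them to winning. Staying out is dominant for such a bidder. Deleting the reluctant bidders and their winning outcomes gives the *reduced game*.

**Definition 4.1.** A *natural rule* selects an equilibrium of every auction with externalities, subject to three conditions.

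- **(N1)** Reluctant bidders stay out. The other bids depend only on the reduced game, up to adding a constant to each bidder's payoffs.
- **(N2)** If some outcome of the reduced game is best for all its bidders, each of them gets his best payoff.
- **(N3)** If the reduced game has no externalities, bidders with equal values get equal utilities.

Condition (N2) can always be met, by a lone bid of $0$ or by everyone staying out. So a natural rule exists whenever these games have equilibria that respect their symmetries. This holds, for example, for every anonymous auction with finitely many bids [11].

A natural rule determines an SPE by backward induction. In this SPE nobody can use indifference to reward or punish past behavior.

**Theorem 4.2.** *For every $h$ there is a market with XOS bidders and $m=O(h^5)$ items in which, for every auction and every natural rule, the resulting SPE has welfare $O(\mathrm{Opt}/h)$.*

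The proof replaces the indifferent judges by one who strictly prefers to pay the right bonuses. This is done in the next lemma, proved in Appendix A.

**Lemma 4.1.** *One can add two bidders and $O(h^5)$ later items, and extend the valuations to XOS valuations, so that the following holds for some $0<\delta<1/(8h^3)$ and every natural rule.*

1. *After any allocation of the main items, each bidder's final value minus his later payments is, in expectation, a constant plus the following terms:*
   - *for an owner, 1 per item held from his block, $2\delta$ per main item held, and 3 if he is not the culprit;*
   - *for a guard, his count and $2\delta$ per main item held;*
   - *for the two new bidders, nothing.*
2. *If no owner wins a main item, the welfare is at most $20h^2+1$.*

*Proof of Theorem 4.2.* We prove two statements by backward induction over the main rounds.

- Every owner other than the current culprit is reluctant.
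- The utility of the culprit and of each guard from a round depends only on the round and on who the culprit is. It is at most $(1+2\delta)/(h+1)$ in the culprit's block, and at most $2\delta$ elsewhere.

Consider an owner who is not the culprit. If he does not win, then by induction he never wins, and he receives his bonus of 3 whatever else happens. If he wins, he remains the culprit to the end. He then gains at most
$$(1+2\delta)+\frac{h(1+2\delta)}{h+1}+2\delta h^3<3.$$
So he is reluctant.

The reduced game contains the guards, the culprit if there is one, and the two new bidders, who are indifferent. None of its outcomes changes the culprit or his offence, so by induction it has no externalities. The guards and the culprit all have value $1+2\delta$ in the culprit's block and $2\delta$ elsewhere. The second statement now follows from (N1) and (N3).

There is no culprit at the start, so no owner wins a main item. The welfare is at most $20h^2+1$, while $\mathrm{Opt}\ge h^3$. ∎

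## Appendix A: Bonuses Without Indifference

We prove Lemma 4.1. The two new bidders are the *court*, who acts as judge in all switches, and the *reader*. A series of very cheap items makes the reader's payoff depend on the whole allocation. As a result, the reader concedes one further item to the court only if the court has paid no undeserved bonus.

### A.1 The Market

Let $\varepsilon>0$ be small and put $\delta=\varepsilon/(100h^2)$. After the main items we sell the following, in order.

**Switches.** Each owner has 3 switches and each guard has $h$, for a total of $4h^2$. All have the values of scale 1 from Section 3.1. The court is the judge in all of them, and his values for different switches add up. Each switch is preceded by a *twin* item $Y'$.

The item $Y$ of an owner's switch is *permitted* if he is not the culprit. The item $Y$ of a guard's $\ell$-th switch is permitted if his count is at least $\ell$. The twin is permitted exactly when $Y$ is not. The court *errs* if he wins an item $Y$ or $Y'$ that is not permitted.

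**An item $X$.**

**Reports.** Each owner and guard reports on every main item. The court reports on every $Y$, every $Y'$, and on $X$. When $z$ reports on $j$, there are two reports, with the statements "$z$ holds $j$" and "$z$ does not hold $j$".

A report consists of three items $\hat Y,\hat U,\hat V$, sold in this order. The reporter values them at $0$ if he gets none. Otherwise he values them at $2\varepsilon-\delta$, plus a further $\delta$ in either of two cases:

- the statement is true and he holds $\hat Y$;
- the statement is false and he holds $\hat U$ or $\hat V$.

**Private items.** Finally there is one item for each bidder.

For a reporter $z$, let $y_z$ be the sum of his values for his reports, plus an additive value $2\delta$ for each item he reports on. As an exception, the court's additive value for $X$ is $\varepsilon$. Acquiring an item changes the truth of two statements and lowers the report values by at most $2\delta$. So $y_z$ is monotone.

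The *pattern* of an allocation of the items sold before the reports is the set of items $\hat U$ of its true reports. A pattern determines whether the court holds $X$ and whether he has erred. Let $\Psi(S)=\varepsilon$ if $S$ contains the pattern of an allocation in which the court holds $X$ or has erred, and let $\Psi(S)=0$ otherwise.

The function $\Psi$ is monotone. Distinct patterns are incomparable, so on a pattern it equals $\varepsilon$ exactly when the court holds $X$ or has erred. The reader's function $y$ is $\Psi$, plus additive values $\varepsilon$ for $X$ and $2\varepsilon$ for each $\hat V$.

Let $H=O(m\varepsilon)$ bound all the functions $y_i$. Let $M_i$ consist of all items except the private items of the other bidders. The valuation of $i$ is the sum of his values for his block and his switches, if any, and
$$\tilde y_i(S)=mH\cdot\mathbf 1[S\cap M_i\ne\emptyset]+y_i(S).$$

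The function $\tilde y_i$ is XOS. To see this, take a nonempty $S\subseteq M_i$ and spread $\tilde y_i(S)$ evenly over its items. A nonempty proper subset receives at most $\frac{m-1}{m}(m+1)H\le mH$, which is at most its value. Sums of XOS functions are XOS, so all valuations are XOS.

There are $O(h^5)$ items. Choose $\varepsilon$ so that $\delta<1/(8h^3)$ and the maxima of the functions $\tilde y_i$ sum to at most 1. Each switch contributes at most 5 to the welfare, which proves the second part of the lemma.

### A.2 The Equilibrium

We use two facts about natural rules.

- **(O1)** Suppose that in a stretch of rounds, some sequence of outcomes at zero prices gives every bidder his highest possible payoff. Then these are the equilibrium payoffs. This follows from (N2), by backward induction along the sequence.
- **(O2)** Suppose two bidders have the same value $w>0$ for an item, nobody else values it, and the outcome does not affect later payoffs. Then each gains at most $w/2$ from that round, by (N3).

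We work backwards. By (O1), the private items give every bidder the term $mH$, so we ignore that term from now on.

**Reports.** We claim that, from the start of any report, each remaining report gives its reporter $2\varepsilon$. We also claim that the reader's payoff is as if he received every remaining $\hat V$, and the $\hat U$ of exactly the true remaining reports, all for free.

Assume this for the later reports. Then only the reporter and the reader have a stake in the current one. Let $\psi_1$ and $\psi_0$ be the resulting values of $\Psi$ with and without the current $\hat U$, so that $\psi_0\le\psi_1\le\psi_0+\varepsilon$.

If the statement is true, it is best for both that the reporter takes $\hat Y$ and the reader takes $\hat U$ and $\hat V$. The claim follows from (O1).

Suppose the statement is false and the reporter has not won $\hat Y$. If he also misses $\hat U$, then by (O2) the reader gets at most $\varepsilon+\psi_1\le2\varepsilon+\psi_0$. So the reporter's winning $\hat U$ is best for both, and by (N2) their payoffs are $(2\varepsilon,\,2\varepsilon+\psi_0)$.

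Now consider the round of $\hat Y$ for a false statement. Every outcome other than the reporter's win leads to the payoffs just computed. There are two cases.

- If winning gives the reporter less than $2\varepsilon$, he is reluctant, and these payoffs result.
- Otherwise, after winning $\hat Y$ he gets $\hat U$ or $\hat V$ with probability one. This leaves the reader at most $2\varepsilon+\psi_0$. No sale is then best for everyone, and (N2) gives the same payoffs.

This proves the claim.

**The item $X$.** Suppose the court has not erred. The reader gets $\varepsilon$ through $\Psi$ if the court wins $X$, and at most $\varepsilon$ otherwise. By (N2), both earn $\varepsilon$.

If the court has erred, then $\Psi=\varepsilon$ regardless of who wins $X$. By (O2), the court earns at most $\varepsilon/2$.

**Switches.** Suppose the court has not erred. We claim that each remaining switch gives him $2+2\delta$, and gives its client 3 if its $Y$ is permitted and 2 otherwise. Assume this for the later switches.

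If the court misses both $Y$ and $U$, then by (O2) the client gets at most 1 from $V$. So if the court misses $Y$, his winning $U$ is best for both, and each earns 2. If he wins a permitted $Y$, then by (O1) he earns $2+2\delta$ and the client earns 3.

It follows that on a permitted $Y$ or $Y'$ the court's win is best for everyone, and (N2) applies.

On an item $Y$ or $Y'$ that is not permitted, winning costs the court at least $\varepsilon/2$ on $X$. It gains him at most $4\delta$ per remaining switch, and $16h^2\delta<\varepsilon/2$. All other outcomes of the round are equivalent for all bidders. So he is reluctant and stays out.

Exactly one of $Y$ and $Y'$ is permitted in each switch, which gives the claim.

The court and the reader therefore have constant payoffs. Every other bidder gets a constant, plus his additive values for the main items he holds, plus the number of his switches whose $Y$ is permitted. For a guard that number is his count. For an owner it is 3 if he is not the culprit and 0 otherwise. This proves the first part of Lemma 4.1. ∎
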